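\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\def\expe{\mathbb{E}}
\def\P{\mathsf{P}}
\def\Q{\mathsf{Q}}
\def\W{\mathsf{W}}
\def\Nld{N_{\mathrm{ld}}}
\def\Nmv{N_{\mathrm{mv}}}
\def\Ncf{N_{\mathrm{cf}}}
\def\Nch{N_{\mathrm{ch}}}
\newcommand{\kl}[2]{D(#1\|#2)}
\newcommand{\defeq}{\triangleq}

\begin{document}

\title{Reliability of Fixed-Length and Almost-Fixed-Length\\ Active Hypothesis Testing Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In active hypothesis testing, the decision maker uses past samples to choose the experiment that produces the next one. Under a constraint on the expected number of samples, the optimal error exponent is given by Chernoff's formula. For a fixed number of samples and more than two hypotheses, its characterization has been an open problem. We settle this problem in the negative. It is undecidable whether a given exponent is achievable, even when the numbers of hypotheses, experiments and outcomes are fixed and all probabilities are rational and bounded away from zero. Moreover, the exponent has no single-letter or finite-letter formula. Both results extend to $\gamma$-almost-fixed-length tests for every $\gamma>0$. In contrast, we obtain an exact single-letter formula when the deadline is replaced by a bound on an exponential moment of the sample size, for all orders below an explicit threshold.
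\end{abstract}

\section{Introduction}

The reliability of a hypothesis test depends on how much freedom the decision maker has in collecting data. One kind of freedom is the choice of when to stop. Lalitha and Javidi \cite{LJ16,LJ20} showed that little of it is needed: a binary test that overruns its deadline with probability $e^{-\gamma n}$ approaches the sequential error exponents as $\gamma\to0$. They also gave a single-letter description of the exponents for every $\gamma$. A second kind of freedom, introduced by Chernoff \cite{Chernoff59}, is the choice of the experiment that generates each sample. This paper asks what a deadline costs when the decision maker has this second freedom.

Most variants of this active testing problem are well understood. The sequential exponent is known \cite{Chernoff59,NAV13,NJ13}, as is the full sequential region \cite{HW24}. For fixed-length tests, the exponent is known if there are two hypotheses \cite{Hayashi09} or if the experiments are chosen in advance \cite{NAV13}. The remaining case is that of fixed-length adaptive tests with more than two hypotheses. Nitinawarat, Atia and Veeravalli \cite{NAV13} showed that adaptivity can strictly help in this case and gave upper and lower bounds, but left the exponent open. It is also the one class of policies, among the four compared by Naghshvar and Javidi \cite{NJ13}, whose exponent was not determined there.

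Our main result is that the missing formula does not exist. We construct testing problems in which a certain exponent is achievable if and only if a given counter machine runs forever. The log-likelihoods act as the registers of the machine, and a test must follow the computation in order to attain the exponent. If the machine halts, a bias of size $\delta$ in the samples drives every test off course. This bias costs order $\delta^2$ in the exponent and gains order $\delta$, so halting lowers the exponent however late it occurs. We also prove a positive result. For the exponential moment constraint proposed at the end of \cite{LJ16}, we determine the optimal exponent of every active testing problem when the order of the moment is below an explicit threshold.

Undecidability is known for partially observed control problems \cite{MHC03}, for channels with memory \cite{EP18,Majumdar26} and for networks \cite{Li23}. Agarwal \cite{Agarwal18} used it to exclude a class of finite-letter formulas for Markov channels, and the meaning of ``single-letter'' is discussed in \cite{Korner87,Li21}. Those constructions rely on an evolving state or on many users. Here there is one observer, the unknown hypothesis never changes, and the experiments are memoryless. We borrow two ideas from game theory. Our tests follow the gradient of a potential, as in Blackwell's approachability theorem \cite{Blackwell56}. The game in Section~\ref{sec:construction} is a balancing game in the sense of Spencer \cite{Spencer77}, with a geometry modeled on the bi-martingale examples of Aumann and Hart \cite{AH86}.

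\underline{Notation:} Logarithms are natural, and $\kl{\cdot}{\cdot}$ is the Kullback--Leibler divergence. The largest and second largest entries of a vector $x$, counted with multiplicity, are $x_{(1)}$ and $x_{(2)}$. For $\beta\in[0,1]$ we write
\[
\Psi_\beta(x)\defeq\beta x_{(1)}+(1-\beta)x_{(2)}.
\]
The set of probability vectors $\pi\in\mathbb{R}^M$ with $\|\pi\|_\infty\le\beta$ is $\Pi_\beta$. Note that $\Psi_\beta(x)=\max_{\pi\in\Pi_\beta}\pi\cdot x$ for $\beta\ge1/2$. Constants in $O(\cdot)$ do not depend on $n$ or on the test.

\section{Problem Formulation}

There are $M\ge2$ hypotheses, a finite set $\mathcal{A}$ of actions and a finite sample alphabet $\mathcal{X}$. A \emph{problem} $\P$ is a family of distributions $\P_i^a$ on $\mathcal{X}$, one for each hypothesis $i$ and action $a$. Throughout, all $\P_i^a(x)$ are strictly positive. At time $t$, a test chooses an action $A_t$ from the past samples and its own randomness. Under hypothesis $i$ it then observes $X_t\sim\P_i^{A_t}$. At a stopping time $\tau$ it declares a hypothesis $\hat H$. Probability and expectation under hypothesis $i$ are written $\P_i$ and $\expe_i$.

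Each class of tests below is defined by a constraint on $\tau$ with a parameter $n$. The \emph{exponent} of the class is the supremum of the numbers $E$ such that, for all large $n$, some test in the class has $\max_i\P_i(\hat H\ne i)\le e^{-nE}$.

\underline{Fixed-Length Hypothesis Testing:} The constraint is $\tau\le n$, and the exponent is denoted by $E_{FD}(\P)$.

\begin{example}
Sending one of $M$ messages over a discrete memoryless channel with feedback \cite{Berlekamp64} is a special case. An action assigns a channel input to each message, and the sample is the channel output.
\end{example}

\underline{Sequential Hypothesis Testing:} The constraint is $\max_i\expe_i[\tau]\le n$. We recall the answer for comparison.

\begin{fact}[\cite{Chernoff59,NAV13}]
The sequential exponent is $\min_i\max_w\min_{j\ne i}\sum_aw(a)\kl{\P_i^a}{\P_j^a}$, where $w$ ranges over distributions on $\mathcal{A}$.
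\end{fact}

\underline{$\gamma$-Almost-Fixed-Length Hypothesis Testing:} As in \cite{LJ16}, $\tau$ is bounded by a polynomial in $n$ and $\max_i\P_i(\tau>n)\le e^{-\gamma n}$. The exponent is denoted by $E_\gamma(\P)$. Truncating such a test at time $n$ gives
\begin{equation}\label{eq:trunc}
\min\{E_\gamma,\gamma\}\le E_{FD}\le E_\gamma .
\end{equation}

\underline{Risk-Averse Hypothesis Testing:} For a given $\lambda>0$, the constraint is $\max_i\frac1\lambda\log\expe_i[e^{\lambda\tau}]\le n$. The exponent is denoted by $E_{RA}(\P,\lambda)$.

To rule out a formula we must say what counts as one. We use a broad definition.

\begin{definition}
Fix $M$, $|\mathcal{A}|$ and $|\mathcal{X}|$. A subset of $\mathbb{R}^d$ is \emph{definable} if it is described by a finite expression built from real variables and constants, $+$, $\times$, $\exp$, $=$, $<$, logical connectives and quantifiers over the reals. A function of $\P$ has a \emph{finite-letter formula} if its graph is definable.
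\end{definition}

This covers any finite nesting of suprema and infima of entropies, mutual informations, and Kullback--Leibler or R\'enyi divergences. The optimizations may run over real parameters and over auxiliary variables of bounded cardinality, and may involve blocks of any fixed length. The expression may depend arbitrarily on $M$, $|\mathcal{A}|$ and $|\mathcal{X}|$. Limits over growing block lengths or cardinalities are not covered.

\begin{fact}[Wilkie \cite{Wilkie96}]\label{fact:wilkie}
Every definable subset of $\mathbb{R}$ is a finite union of points and intervals.
\end{fact}

Finally, consider a deterministic test with bounded $\tau$. Let $\omega$ range over the sample sequences at which it stops, and let $\ell=\ell(\omega)$ be the vector of log-likelihoods $\ell_i=\log\P_i(\omega)$. At each $\omega$, one of the two most likely hypotheses is rejected. Hence
\begin{equation}\label{eq:basic}
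\sum_i\P_i(\hat H\ne i)\ge\sum_\omega e^{\ell_{(2)}},
\qquad\text{while}\qquad
\max_i\P_i(\hat H\ne i)\le\sum_\omega e^{\ell_{(2)}}\ \text{ for the maximum likelihood decision.}
\end{equation}

\section{Main Results}

\begin{theorem}\label{thm:und}
There are fixed sizes $M$, $|\mathcal{A}|$, $|\mathcal{X}|$ with the following property. For every $\gamma>0$ there are rationals $\theta,p_0\in(0,1)$ such that no algorithm, given a problem $\P$ of these sizes with rational entries at least $p_0$, decides whether
\[
E_{FD}(\P)\ge\log(1/\theta).
\]
The same holds with $E_\gamma$ in place of $E_{FD}$.
\end{theorem}

\begin{theorem}\label{thm:noformula}
For these sizes, $E_{FD}$ has no finite-letter formula. Neither does $E_\gamma$, for any fixed $\gamma>0$.
\end{theorem}

A formula does exist when long tests are penalized mildly. For a probability vector $\pi$, let
\[
G(\pi)\defeq\max_{a\in\mathcal{A}}\Big(-\log\sum_{x}\prod_{i}\P_i^a(x)^{\pi_i}\Big),
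\qquad
\lambda^*\defeq2\min_{\pi\in\Pi_{1/2}}G(\pi).
\]
By H\"older's inequality, $\lambda^*>0$ whenever every two hypotheses differ under some action.

\begin{theorem}\label{thm:risk}
For every problem $\P$ and every $0<\lambda<\lambda^*$,
\[
E_{RA}(\P,\lambda)=\frac{\lambda\beta}{1-\beta},
\qquad\text{where}\qquad
\beta=\min_{\pi\in\Pi_1}\max\Big\{\|\pi\|_\infty,\frac{G(\pi)}{\lambda}\Big\}.
\]
\end{theorem}

\begin{corollary}\label{cor:risk}
For the sizes in Theorem~\ref{thm:und}, no finite-letter formula in $(\P,\lambda)$ equals $E_{RA}(\P,\lambda)$ for all $\lambda>0$.
\end{corollary}

Theorem~\ref{thm:risk} and Corollary~\ref{cor:risk} are proved in Appendix-D. The rest of this section proves Theorems~\ref{thm:und} and~\ref{thm:noformula}.

\subsection{Construction: From a Counter Machine to a Testing Problem}\label{sec:construction}

\underline{The machine:} A two-counter machine is a finite directed graph $(\mathcal{Q},\mathcal{E})$ with an initial state $q_0$. A configuration is a pair $(q,c)\in\mathcal{Q}\times\mathbb{Z}^2$. Each state is of one of three kinds:
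\begin{itemize}
\item it has no outgoing edge, and the machine halts there;
\item it has one outgoing edge $e$, which adds $\Delta_e\in\mathbb{Z}^2$ to $c$, where $\|\Delta_e\|_1\le1$;
\item it has two outgoing edges with $\Delta_e=0$, guarded by the conditions $c_j\le0$ and $c_j\ge1$ for one $j\in\{1,2\}$.
\end{itemize}

\begin{fact}[Minsky \cite{Minsky67}]
There is a two-counter machine for which the set $\mathcal{H}$ of integers $r\ge0$ such that it halts from $(q_0,(r,0))$ is undecidable.
\end{fact}

Fix this machine. By subdividing edges, we may assume that there are no loops and that at most one edge, in either direction, joins any two states.

\underline{The game:} We work with vectors $z=(y,c)\in\mathbb{R}^{\mathcal{Q}}\times\mathbb{R}^2$ and write $w(z)=\sum_qy_q$. The configuration $(q,c)$ is identified with $(\mathbf{1}_q,c)$, where $\mathbf{1}_q$ is a unit vector. The initial configuration is $z_0=(\mathbf{1}_{q_0},(r,0))$, and an edge $e$ from $q$ to $q'$ adds the vector
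\[
d_e\defeq(\mathbf{1}_{q'}-\mathbf{1}_q,\Delta_e),\qquad\|d_e\|_1\le3 .
\]
For this edge, let $F_e$ consist of the following linear forms in $z$:
\begin{itemize}
\item $-y_q$, and both $y_{\bar q}$ and $-y_{\bar q}$ for every state $\bar q\notin\{q,q'\}$;
\item $c_j$ if $e$ has guard $c_j\le0$, and $w-c_j$ if $e$ has guard $c_j\ge1$.
\end{itemize}
Put $F_*=\{w\}$, $\mathcal{K}=\mathcal{E}\cup\{*\}$ and $K=|\mathcal{K}|\ge2$, and define
\[
g_k(z)\defeq\max_{f\in F_k}f(z),\qquad g(z)\defeq\min_{k\in\mathcal{K}}g_k(z).
\]
The function $g$ is positively homogeneous and $1$-Lipschitz for $\|\cdot\|_1$.

In the \emph{game with mass} $L\in\mathbb{Z}$, the position starts at $Lz_0$. In each move the first player names an edge $e$, the second player answers with $\sigma\in\{-1,0,1\}$, and $\sigma d_e$ is added to the position. The next lemma is proved in Appendix-A.

\begin{lemma}\label{lem:game}
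(a) If $r\notin\mathcal{H}$, then for every $L$ the first player can keep $g\le0$ forever.

(b) If the machine halts after $T$ steps, there is $\eta>0$ such that, for all large $L$, the second player can ensure that $g\ge\eta L$ whenever at least $(T+1)L$ moves have been made.
\end{lemma}

\underline{Two auxiliary experiments:} The following constants do not depend on $r$. They are constructed in Appendix-B.

\begin{lemma}\label{lem:gadget}
For every $\gamma>0$ there are integers $m\ge4K$ and $R\ge2$, rationals $\theta\in(e^{-\gamma},1)$ and $\epsilon\in(0,1)$, and positive rational distributions $\W_0,\W_1$ on $\{-1,1\}$ such that the following hold, with $s\defeq1/m$ and $\phi(\beta)\defeq\sum_\xi\W_0(\xi)^{1-\beta}\W_1(\xi)^\beta$.

(a) $\phi(1-s)=\theta$ and $\phi(2/3)\le\theta e^{-4\epsilon}$.

(b) $\W_1(-1)\le\W_0(-1)$, $\sqrt{\W_0(-1)\W_1(-1)}\ge\theta e^{\epsilon}$, and $\log(\W_0/\W_1)\le1$ at both points.

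(c) The distribution $\W_*\defeq\W_0^s\W_1^{1-s}/\theta$ satisfies $\kappa\defeq\expe_{\W_*}[\log(\W_1/\W_0)]\ge2+2\log R$.

(d) For all $t_+,t_-\in[e^{-\epsilon}/\theta,e^{\epsilon}/\theta]$ there is a unique distribution $\mu$ on $\{1/2,1,R\}$ with $\expe_\mu[\rho]=t_+$ and $\expe_\mu[\rho^{-1}]=t_-$. It is positive, it is an affine function of $(t_+,t_-)$ with rational coefficients, and $\expe_\mu[\rho^{h}]\le1$ for $0\le h\le2/3$.
\end{lemma}

Set $E_0\defeq\log(1/\theta)<\gamma$, $\Lambda\defeq m(r+4)$ and $b\defeq1+\epsilon/(2\Lambda)$.

\underline{The scores:} There are three kinds of \emph{instructions}: \textsf{load}, \textsf{move}$(e)$ for $e\in\mathcal{E}$, and \textsf{confirm}$(k)$ for $k\in\mathcal{K}$. An instruction is executed with a number $\xi\in[-1,1]$. It adds $\xi z_0$, $\xi d_e$ or $0$, respectively, to a register $Z$ that starts at $0$. After $N$ instructions, let $\Nld$, $\Nmv$ and $\Ncf$ count the three kinds, and let $N_k$ count \textsf{confirm}$(k)$. The \emph{score vector} $S$ has the following entries:
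\begin{align*}
&\Lambda N_k &&\text{once for each }k\in\mathcal{K},\\
&f(Z)-\Lambda(\Ncf-N_k) &&\text{twice for each }k\in\mathcal{K}\text{ and }f\in F_k,\\
&N-4\Nld\ \text{ and }\ N-4\Nmv &&\text{twice each}.
\end{align*}
One instruction changes each score by an affine function of $\xi$ of absolute value at most $\Lambda$.

The scores are designed so that $S_{(2)}$ can be small only if $g(Z)$ is small. Let $k$ maximize $N_k$. Then $0\le\Lambda N_{k'}\le S_{(2)}$ for every $k'\ne k$. A repeated entry is at most $S_{(2)}$, so $g_k(Z)-(K-1)S_{(2)}\le S_{(2)}$. Therefore
\begin{equation}\label{eq:scores}
S_{(2)}\ge\max\Big\{0,\ N-4\Nld,\ N-4\Nmv,\ \frac{g(Z)}{K}\Big\},
\qquad
\Lambda\Ncf\le S_{(1)}+(K-1)S_{(2)} .
\end{equation}

\underline{The problem $\P[r]$:} Each entry $S_p$ of the score vector gives a \emph{pair} $p$ of hypotheses, a carrier and a partner. Define
\[
V_i\defeq
\begin{cases}
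S_p-s\Lambda\Ncf&\text{if $i$ is the carrier of pair $p$},\\
-s\Lambda\Ncf&\text{if $i$ is a partner}.
\end{cases}
\]
A sample is $x=(\xi,(\rho_p)_p)$, where $\xi\in\{-1,1\}$ and there is one coordinate $\rho_p\in\{1/2,1,R\}$ for each pair. There are two types of actions.

A \emph{main action} $a$ consists of an instruction and a choice of a \emph{leader} in each pair. Let $v_i^a(\xi)$ be the change in $V_i$ when the instruction is executed with $\xi$. Then $|v_i^a|\log b\le2\Lambda\log b\le\epsilon$. For $i$ in pair $p$, put $u_i^a(x)=\log\rho_p$ if $i$ is the leader and $u_i^a(x)=-\log\rho_p$ otherwise. Let $\mu_p^a$ be given by Lemma~\ref{lem:gadget}(d), where $t_+$ and $t_-$ are the values of
\[
\frac{2}{\theta\,\big(b^{v_i^a(1)}+b^{v_i^a(-1)}\big)}
\]
for the leader and for the other member of $p$. With $\nu^a(x)=\frac12\prod_p\mu_p^a(\rho_p)$, define
\begin{equation}\label{eq:law}
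\P_i^a(x)\defeq\theta\,\nu^a(x)\,b^{v_i^a(\xi)}\,e^{u_i^a(x)} .
\end{equation}
The choice of $t_\pm$ makes this a probability distribution. By Lemma~\ref{lem:gadget}(c),
\begin{equation}\label{eq:ratio}
|\log\P_i^a(x)-\log\P_j^a(x)|\le2\epsilon+2\log R\le\kappa\qquad\text{for every main action }a .
\end{equation}

There is also one action \textsf{check}$(j)$ for each hypothesis $j$. Under it, $\xi\sim\W_1$ if $j$ is true and $\xi\sim\W_0$ otherwise, and $(\rho_p)_p$ is uniform and independent of $\xi$. A check executes no instruction. It also has the form \eqref{eq:law}, with
\[
\nu^a=\W_0\times\text{uniform},\qquad v^a=0,\qquad u_i^a(x)=E_0+\mathbf{1}\{i=j\}\log\frac{\W_1(\xi)}{\W_0(\xi)} .
\]
We write $\Nch$ for the number of checks. This completes the definition of $\P[r]$. Its sizes depend only on the machine.

\subsection{Achievability: A Three Phase Test}

\begin{proposition}\label{prop:ach}
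If $r\notin\mathcal{H}$, then $E_{FD}(\P[r])\ge E_0$.
\end{proposition}

The test uses the instructions to control $V$, and uses the leaders and the checks to control $U\defeq\sum_tu^{A_t}(X_t)$. For the second task we smooth $\Psi_\beta$. Given $n$ and $\beta\in[1/2,1]$, let
\[
\Phi_\beta(x)\defeq\max_{\pi\in\Pi_\beta}\Big(\pi\cdot x-\frac{\sqrt n}{2}\|\pi\|_2^2\Big),
\]
and let $\pi^\beta(x)$ be the maximizer. The following standard properties are proved in Appendix-C.

\begin{lemma}\label{lem:smooth}
(a) $\Psi_\beta-\sqrt n/2\le\Phi_\beta\le\Psi_\beta$.

(b) $\Phi_\beta(x+x')\le\Phi_\beta(x)+\pi^\beta(x)\cdot x'+\|x'\|_2^2/(2\sqrt n)$.

(c) If $\|\pi^1(x)\|_\infty\le\beta$, then $\pi^\beta(x)=\pi^1(x)$. If $\pi_j^1(x)>\beta$, then $\pi_j^\beta(x)=\beta$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:ach}]
Before each sample, the test computes $\pi=\pi^1(U)$. If $\pi_j>2/3$ for some $j$, it plays \textsf{check}$(j)$. Otherwise it plays a main action in which each pair is led by a member of largest $\pi$-weight. The instruction is the next one in the following schedule, and it is executed with the observed $\xi$. Let $n_1=\lceil n/4\rceil$.

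\noindent\textbf{\underline{Phase I:}} Execute \textsf{load} $n_1$ times. Afterwards $Z=Lz_0$ for some $L\in\mathbb{Z}$.

\noindent\textbf{\underline{Phase II:}} Execute $n_1$ moves, following Lemma~\ref{lem:game}(a) with the observed signs as the answers. Afterwards $g_k(Z)\le0$ for some $k$.

\noindent\textbf{\underline{Phase III:}} Execute \textsf{confirm}$(k)$ from then on.

\noindent After $n$ samples in total, the test makes the maximum likelihood decision.

Let $\expe_\nu$ denote expectation when each $X_t$ is drawn from $\nu^{A_t}$. By \eqref{eq:basic} and \eqref{eq:law}, with all quantities taken at time $n$,
\begin{equation}\label{eq:err}
\max_i\P_i(\hat H\ne i)\le\theta^n\,\expe_\nu\big[\exp\big((V\log b+U)_{(2)}\big)\big].
\end{equation}

We first bound $U$. Let $\beta\in\{2/3,1-s\}$. When the test plays a main action $a$, we have $\pi^\beta(U)=\pi$. In each pair $p$, the weight of the leader exceeds that of the other member by some $h_p\in[0,2/3]$. Lemma~\ref{lem:gadget}(d) gives
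\[
\expe_{\nu^a}\big[e^{\pi\cdot u^a}\big]=\prod_p\expe_{\mu_p^a}\big[\rho^{h_p}\big]\le1 .
\]
When the test plays $a=\textsf{check}(j)$, Lemma~\ref{lem:smooth}(c) gives $\pi_j^\beta(U)\in[2/3,\beta]$, and
\[
\expe_{\nu^a}\big[e^{\pi^\beta(U)\cdot u^a}\big]=\phi\big(\pi_j^\beta(U)\big)/\theta .
\]
By Lemma~\ref{lem:gadget}(a) and the convexity of $\phi$, this is at most $1$, and at most $e^{-4\epsilon}$ if $\beta=2/3$. The vectors $u^a$ are bounded. Applying Lemma~\ref{lem:smooth}(b) at each of the $n$ steps, and then Lemma~\ref{lem:smooth}(a), we obtain
\begin{equation}\label{eq:U}
\expe_\nu\big[e^{\Psi_{1-s}(U)}\big]\le e^{O(\sqrt n)},
\qquad
\expe_\nu\big[e^{\Psi_{2/3}(U)+4\epsilon\Nch}\big]\le e^{O(\sqrt n)} .
\end{equation}

Next we bound the exponent in \eqref{eq:err} on every sample path. Any two vectors satisfy
\begin{equation}\label{eq:order}
(x+x')_{(2)}\le x_{(1)}+x'_{(2)}
\qquad\text{and}\qquad
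(x+x')_{(2)}\le x_{(2)}+x'_{(1)} .
\end{equation}
If $\Nch>n/4$, the first inequality gives
\[
(V\log b+U)_{(2)}\le\epsilon n+U_{(2)}\le4\epsilon\Nch+\Psi_{2/3}(U).
\]
If $\Nch\le n/4$ and $n$ is large, the test reaches Phase III, and $\Ncf=N_k\ge n_1/2$. Hence $\|Z\|_1\le n_1(r+4)\le\Lambda N_k$. Also $g_k(Z)\le0$ and $N\le4n_1$. So every score other than $\Lambda N_k$ is at most $0$. It follows that $V_{(1)}=(1-s)\Lambda N_k$ and $V_{(2)}\le-s\Lambda N_k$, whence $\Psi_s(V)\le0$. Averaging the inequalities \eqref{eq:order} with weights $s$ and $1-s$ gives
\[
(V\log b+U)_{(2)}\le\Psi_s(V)\log b+\Psi_{1-s}(U)\le\Psi_{1-s}(U).
\]
By \eqref{eq:err} and \eqref{eq:U}, the error probability is at most $\theta^ne^{O(\sqrt n)}$.
\end{proof}

\subsection{Converse: Driving the Machine to a Halt}

\begin{proposition}\label{prop:conv}
If $r\in\mathcal{H}$, then $E_{FD}(\P[r])<E_0$.
\end{proposition}

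We use the usual change of measure, in the following form. A \emph{response rule} assigns a distribution $\Q_t$ on $\mathcal{X}$ to each action sequence $a_1,\dots,a_t$, for $t\le n$. It defines the vectors $Y(t)$ by $Y(0)=0$ and
\[
Y_i(t)=Y_i(t-1)+E_0-\kl{\Q_t}{\P_i^{a_t}} .
\]

\begin{lemma}\label{lem:change}
Let $\epsilon'>0$. Suppose that for all large $n$ there is a response rule with $Y_{(2)}(n)\ge\epsilon'n$ for every action sequence. Then $E_{FD}\le E_0-\epsilon'$.
\end{lemma}

\begin{proof}
By conditioning on its randomness and padding, we may assume that the test is deterministic and takes exactly $n$ samples. Let $\Q$ be the law of $\omega$ when each $X_t$ is drawn from $\Q_t$. By \eqref{eq:basic} and Jensen's inequality,
\[
\log\sum_i\P_i(\hat H\ne i)\ge\expe_\Q\big[\ell_{(2)}-\log\Q(\omega)\big].
\]
For each $i$, the variable $\ell_i-\log\Q(\omega)$ equals $Y_i(n)-nE_0$ plus a sum of $n$ martingale differences. Their variances are bounded by a constant, because $\P$ is positive and $t\log^2t$ is bounded on $(0,1]$. The second largest entry is $1$-Lipschitz for $\|\cdot\|_\infty$. So the right side is at least $-nE_0+\epsilon'n-O(\sqrt n)$.
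\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conv}]
Let $T$ and $\eta$ be as in Lemma~\ref{lem:game}(b). Fix $\delta\in(0,1)$, to be chosen later, and put $L=\lfloor n/(32(T+1))\rfloor$. Our response rule has two stages. The first ends at
\[
t^*\defeq\min\big\{t:\ Y_{(1)}(t)-Y_{(2)}(t)\ge\kappa(n-t)\big\}\le n .
\]

\noindent\textbf{\underline{Stage I}} ($t\le t^*$). Attach a sign $\sigma$ to each main action as follows. The first $L$ loads get $\sigma=1$. Later loads and all confirms get $\sigma=0$. The moves, taken in their own order, get the answers of Lemma~\ref{lem:game}(b) for the game with mass $L$. The response to a main action $a$ is $\Q_t(x)=(1+\delta\sigma\xi)\nu^a(x)$. Since $v_i^a$ is affine, \eqref{eq:law} shows that $Y_i$ changes by
\begin{equation}\label{eq:incr}
v_i^a(\delta\sigma)\log b+\expe_{\nu^a}[u_i^a]-\kl{\Q_t}{\nu^a},
\qquad\text{where }\kl{\Q_t}{\nu^a}\le\delta^2 .
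\end{equation}
The response to a check has $\xi=-1$ and $(\rho_p)_p$ uniform. By Lemma~\ref{lem:gadget}(b), it raises the average of $Y$ over each pair by at least $\epsilon$.

By \eqref{eq:ratio} and Lemma~\ref{lem:gadget}(b), each step of this stage changes every difference $Y_i-Y_j$, and hence $Y_{(1)}-Y_{(2)}$, by at most $\kappa$. Therefore
\begin{equation}\label{eq:stop}
t^*\ge n/2,\qquad\kappa(n-t^*)\le Y_{(1)}(t^*)-Y_{(2)}(t^*)\le\kappa(n-t^*)+2\kappa .
\end{equation}

\noindent\textbf{\underline{Stage II}} ($t>t^*$). Let $i$ and $j$ index the largest and second largest entries of $Y(t^*)$. The response to \textsf{check}$(j)$ is $\W_*\times\text{uniform}$. We have
\[
\kl{\W_*}{\W_1}=E_0-s\kappa,\qquad\kl{\W_*}{\W_0}=E_0+(1-s)\kappa ,
\]
and in particular $E_0\ge s\kappa$. The response to any other action $a$ is $\P_j^a$. For such actions, $\kl{\P_j^a}{\P_i^a}\le\kappa$ by \eqref{eq:ratio} and Lemma~\ref{lem:gadget}(b). In all cases $Y_j$ rises by at least $s\kappa$ and $Y_i$ falls by at most $(1-s)\kappa$. With \eqref{eq:stop}, this gives
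\begin{equation}\label{eq:cash}
Y_{(2)}(n)\ge\min\{Y_i(n),Y_j(n)\}\ge Y_j(t^*)+s\kappa(n-t^*)\ge\Psi_s(Y(t^*))-2s\kappa .
\end{equation}

It remains to bound $\Psi_s(Y)$ at time $t^*$. From now on, all quantities are taken at that time. Let $Z$ and $S$ be the register and the scores obtained by executing the instructions with $\xi=\delta\sigma$. Let $\bar Y_p$ be the average of $Y$ over pair $p$. The middle term of \eqref{eq:incr} cancels in this average, so
\[
\bar Y_p\ge\big(\tfrac12S_p-s\Lambda\Ncf\big)\log b+\epsilon\Nch-\delta^2n .
\]
The pairs are disjoint, so $\bar Y_{(1)}\le\frac12(Y_{(1)}+Y_{(2)})$ and $\bar Y_{(2)}\le Y_{(2)}$. Thus $\Psi_s(Y)\ge\Psi_{2s}(\bar Y)$. By \eqref{eq:scores} and $s\le1/(4K)$,
\[
\tfrac12\Psi_{2s}(S)-s\Lambda\Ncf\ge\big(\tfrac12-Ks\big)S_{(2)}\ge\tfrac14S_{(2)} .
\]
Combining these bounds,
\begin{equation}\label{eq:gain}
\Psi_s(Y)\ge\tfrac14S_{(2)}\log b+\epsilon\Nch-\delta^2n .
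\end{equation}
The first two terms on the right are nonnegative. Since $N+\Nch=t^*\ge n/2$, one of the following holds.
\begin{itemize}
\item $\Nch\ge n/4$.
\item $N\ge n/4$ and $\min\{\Nld,\Nmv\}\le n/32$. Then $S_{(2)}\ge n/8$ by \eqref{eq:scores}.
\item $\min\{\Nld,\Nmv\}>n/32\ge(T+1)L$. Then $Z/\delta$ is the position of the game with mass $L$ after at least $(T+1)L$ moves, however the loads and moves were interleaved. Lemma~\ref{lem:game}(b) and \eqref{eq:scores} give $S_{(2)}\ge\delta\eta L/K$.
\end{itemize}
By \eqref{eq:cash} and \eqref{eq:gain}, there is $\eta'\in(0,1)$, independent of $\delta$, such that
\[
Y_{(2)}(n)\ge(\eta'\delta-\delta^2)n-2s\kappa
\]
for all large $n$ and every action sequence. Take $\delta=\eta'/2$ and apply Lemma~\ref{lem:change}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:und} and~\ref{thm:noformula}]
Propositions~\ref{prop:ach} and~\ref{prop:conv}, together with \eqref{eq:trunc} and $E_0<\gamma$, show that for every integer $r\ge0$,
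\begin{equation}\label{eq:equiv}
r\notin\mathcal{H}\iff E_{FD}(\P[r])\ge E_0\iff E_\gamma(\P[r])\ge E_0 .
\end{equation}
The number $b$ is rational, and each $v_i^a(\pm1)$ is an integer because $s\Lambda=r+4$. So $\P[r]$ is rational and computable from $r$. Its entries are bounded below uniformly in $r$, since $b^{v_i^a}\ge e^{-\epsilon}$ and the distributions in Lemma~\ref{lem:gadget}(d) form a compact set of positive distributions. As $\mathcal{H}$ is undecidable, Theorem~\ref{thm:und} follows.

The same formulas define a problem $\P[r]$ for every real $r\ge0$, and the map $r\mapsto\P[r]$ is definable. If $E_{FD}$ had a finite-letter formula, the set $\{r\ge0:E_{FD}(\P[r])\ge E_0\}$ would be definable. By Fact~\ref{fact:wilkie} and \eqref{eq:equiv}, $\mathcal{H}$ would then be finite or cofinite, and hence decidable. The same argument applies to $E_\gamma$.
\end{proof}

\section{Conclusion and Future Work}

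The optimal exponent of active hypothesis testing has a single-letter formula under a constraint on the mean of the sample size, or on an exponential moment of small order. Under a deadline it has no finite-letter formula, and achievability is undecidable. Consequently, no pair of finite-letter bounds can close the gap left in \cite{NAV13,NJ13} for all problems.

These results concern exact answers. They do not exclude numerical approximation or descriptions by a limit. Several questions remain open. Our number of hypotheses is fixed but large, and we do not know whether a formula exists for $M=3$. The almost-fixed-length result uses problems whose exponent is below $\gamma$, so it leaves room for a formula that holds when $\gamma$ is small relative to the problem. Finally, the construction needs a restricted set of actions. In feedback coding every assignment of inputs to messages is available, and it would be interesting to know whether the exponent is undecidable there too.

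\appendix

\subsection{Proof of Lemma~\ref{lem:game}}

Let $z_0,z_1,\dots$ be the configurations of the run and let $e_l$ be the edge taken from $z_l$, so that $z_{l+1}=z_l+d_{e_l}$.

(a) Moves preserve $w$. If $L\le0$, then $g\le g_*=L\le0$ whatever is played. Let $L\ge1$. The first player keeps the position in the form $Lz_l+hd_{e_l}$ with an integer $h<L$, possibly negative. He names $e_l$ until $h$ reaches $L$. The position is then $Lz_{l+1}$, and he continues with $l+1$ and $h=0$.

At such a position, the tail $q$ of $e_l$ has $y_q=L-h>0$, and $y$ vanishes outside the endpoints of $e_l$. If $e_l$ is guarded, the counters are $L$ times those of $z_l$, so the guard form is at most $0$. Hence $g_{e_l}\le0$.

(b) Let $B=12|\mathcal{Q}|^2+1$, $J_0=\lfloor L/(2B^T)\rfloor$ and $J_l=B^lJ_0$. For large $L$ we have $1\le J_l\le L/2$ for all $l\le T$. The second player divides the moves into rounds $l=0,\dots,T$ of $L$ moves each.

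In round $l<T$, call $e_l$ \emph{legal}, and let $q$ and $q'$ be its tail and head. In round $T$ no edge is legal, and $q=q'$ is the halting state. Give $q$ and $q'$ height $0$, and give the other states distinct heights in $\{1,\dots,|\mathcal{Q}|\}$. The endpoints of an illegal edge then have different heights. The second player answers the legal edge with $+1$. He answers an illegal edge with the sign that moves one unit of $y$ from its higher endpoint to its lower endpoint. As soon as $J_l$ illegal moves have been made in round $l$, he answers $0$ forever. This happens in round $T$ at the latest.

Suppose it happens in round $l$, after $h\le L-J_l$ legal moves in that round. Let $z$ be the final position. Let $z'=(y',c')$ be the position that the moves of round $l$ would produce starting from $Lz_l$. Each earlier round $l'$ had fewer than $J_{l'}$ illegal moves, so its displacement is within $6J_{l'}$ of $Ld_{e_{l'}}$. Thus
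\begin{equation}\label{eq:drift}
\|z-z'\|_1\le6\sum_{l'<l}J_{l'}\le\frac{6J_l}{B-1}=\frac{J_l}{2|\mathcal{Q}|^2}.
\end{equation}
Illegal moves never decrease $y_q$, so $y'_q\ge L-h\ge J_l$. The height-weighted sum of the coordinates of $y$ is $0$ at $Lz_l$. Legal moves preserve it, and each illegal move lowers it by at least $1$. So some state $\bar q\notin\{q,q'\}$ has $y'_{\bar q}\le-J_l/|\mathcal{Q}|^2$.

We claim that $g(z')\ge J_l/|\mathcal{Q}|^2$. First, $g_*(z')=L$. Suppose that $g_e(z')<J_l/|\mathcal{Q}|^2$ for some edge $e$. Then $F_e$ does not contain $-y_{\bar q}$, so $\bar q$ is the head of $e$. It does not contain $y_q$ either, so $q$ is the tail of $e$. Thus $e$ is an illegal edge leaving $q$. This means that $q$ has two guarded edges, and that the guard of $e$ fails at $z_l$. The guard form of $e$ is therefore at least $L$ at $Lz_l$. Legal moves do not change it, and each illegal move changes it by at most $1$. At $z'$ it is at least $L-J_l\ge J_l$, a contradiction.

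The claim and \eqref{eq:drift} give $g(z)\ge J_0/(2|\mathcal{Q}|^2)$. For large $L$ this is at least $\eta L$, with $\eta=1/(8|\mathcal{Q}|^2B^T)$.

\subsection{Proof of Lemma~\ref{lem:gadget}}

Choose a rational $\zeta$ with $0<\zeta<\min\{\gamma,1\}$, and then a rational $\alpha\in(0,1)$ with
\[
e^{-2\zeta/3}<\theta_\infty\defeq e^{-\zeta}+(1-e^{-\zeta})\alpha<e^{-\zeta/2}.
\]
Since $e^{2/3}<2$, there is a compact interval $\mathcal{I}\subset(1,2)$ with $1/\theta_\infty$ in its interior.

We first choose $R$. For $t_\pm\in\mathcal{I}$, the equations in (d) have the unique solution
\[
\mu(R)=\frac{t_0}{R-1},\qquad\mu(1/2)=t_--1+\frac{t_0}{R},\qquad\text{where }t_0=\frac{2t_++t_--3}{2-1/R}>0,
\]
with the remaining mass at $1$. As $R\to\infty$, uniformly on $\mathcal{I}^2$, we have $\mu(1)\to2-t_->0$ and
\[
\expe_\mu[\rho^{2/3}]\to1-(t_--1)(1-2^{-2/3})<1 .
\]
Fix $R\ge2$ so large that $\mu$ is positive and $\expe_\mu[\rho^{2/3}]\le1$ on $\mathcal{I}^2$. Convexity in $h$ gives $\expe_\mu[\rho^h]\le1$ for $0\le h\le2/3$.

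Next we choose $m$. Put $\chi=1+\zeta/m$ and define
\[
\W_1(-1)=\frac{1-\alpha^m}{\chi^m-\alpha^m},\quad
\W_1(1)=1-\W_1(-1),\quad
\W_0(-1)=\chi^m\W_1(-1),\quad
\W_0(1)=\alpha^m\W_1(1).
\]
These are positive rational distributions, and $\alpha^m<1<\chi^m\le e^\zeta$. The number $\theta\defeq\phi(1-s)=\chi\W_1(-1)+\alpha\W_1(1)$ is rational. As $m\to\infty$, we have $\W_1(-1)\to e^{-\zeta}$, and so
\[
\theta\to\theta_\infty,\qquad\phi(2/3)\to e^{-2\zeta/3},\qquad\sqrt{\W_0(-1)\W_1(-1)}\to e^{-\zeta/2}.
\]
Moreover $\W_*(1)=\alpha\W_1(1)/\theta$ has a positive limit, so $\kappa\ge\W_*(1)\,m\log(1/\alpha)-\zeta\to\infty$. All claims follow by fixing $m$ large and then $\epsilon$ small, with $[e^{-\epsilon}/\theta,e^\epsilon/\theta]\subset\mathcal{I}$.

\subsection{Proof of Lemma~\ref{lem:smooth}}

Part (a) holds because $\|\pi\|_2\le1$. For (b), let $\pi=\pi^\beta(x)$. By strong concavity, the objective for $x$ at any $\pi'\in\Pi_\beta$ is at most $\Phi_\beta(x)-\frac{\sqrt n}{2}\|\pi'-\pi\|_2^2$. Add $\pi\cdot x'+(\pi'-\pi)\cdot x'$ and maximize over $\pi'$.

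The first claim in (c) is immediate. For the second, suppose that $\pi_j^\beta(x)<\beta<\pi_j^1(x)$. The other coordinates of $\pi^1(x)$ are below $1-\beta\le\beta$. A small step from $\pi^\beta(x)$ toward $\pi^1(x)$ therefore stays in $\Pi_\beta$ and increases the objective, a contradiction.

\subsection{Proof of Theorem~\ref{thm:risk} and Corollary~\ref{cor:risk}}

The assumption $\lambda<\lambda^*$ gives $\beta>1/2$. Also $\beta<1$, because $G$ is continuous and vanishes at the unit vectors.

\underline{Converse:} Let $\pi$ attain the minimum that defines $\beta$. Consider first a deterministic test with bounded $\tau$. Let $\Q$ be the law of $\omega$ when each $X_t$ is drawn from the distribution proportional to $\prod_i(\P_i^{A_t})^{\pi_i}$. Then
\[
\log\Q(\omega)\le\pi\cdot\ell+\tau G(\pi)\le\beta(\ell_{(1)}+\lambda\tau)+(1-\beta)\ell_{(2)} .
\]
Summing $\Q(\omega)$ over $\omega$ and using H\"older's inequality and \eqref{eq:basic}, we get
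\[
1\le\Big(\sum_i\expe_i[e^{\lambda\tau}]\Big)^{\beta}\Big(\sum_i\P_i(\hat H\ne i)\Big)^{1-\beta}.
\]
This extends to randomized tests by H\"older's inequality again. It extends to almost surely finite $\tau$ by truncating at time $t$ and letting $t\to\infty$. The first sum is at most $Me^{\lambda n}$, so $E_{RA}\le\lambda\beta/(1-\beta)$.

\underline{Achievability:} By the definition of $\beta$, we have $G(\pi)\ge\lambda\beta$ whenever $\|\pi\|_\infty<\beta$. Such vectors are dense in $\Pi_\beta$, since $\beta>1/M$. So the bound holds on all of $\Pi_\beta$.

Let $\ell$ be the current log-likelihood vector. The test plays an action attaining $G(\pi^\beta(\ell))$. It stops, with the maximum likelihood decision, at the first time $t$ at which
\[
\Gamma_t\defeq\ell_{(1)}-\ell_{(2)}+\lambda t\ \ge\ \Theta\defeq\frac{\lambda n-n^{2/3}}{1-\beta}.
\]
Then $\tau=O(n)$ and $\Gamma_\tau=\Theta+O(1)$. By Lemma~\ref{lem:smooth}(b), the chosen action $a$ satisfies
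\[
\sum_x\exp\Phi_\beta\big(\ell+(\log\P_i^a(x))_i\big)\le\exp\big(\Phi_\beta(\ell)-\lambda\beta+O(n^{-1/2})\big).
\]
Iterating over the tree of sample sequences and using Lemma~\ref{lem:smooth}(a) gives $\sum_\omega e^{\Psi_\beta(\ell)+\lambda\beta\tau}\le e^{O(\sqrt n)}$. Now
\[
\Psi_\beta(\ell)+\lambda\beta\tau=\ell_{(2)}+\beta\Gamma_\tau=\ell_{(1)}+\lambda\tau-(1-\beta)\Gamma_\tau .
\]
The first identity and \eqref{eq:basic} bound the error probability by $e^{-\beta\Theta+O(\sqrt n)}$. The second gives $\expe_i[e^{\lambda\tau}]\le e^{(1-\beta)\Theta+O(\sqrt n)}\le e^{\lambda n}$ for large $n$. This proves Theorem~\ref{thm:risk}.

For Corollary~\ref{cor:risk}, let $\lambda>0$ be arbitrary. Clearly $E_{FD}\le E_{RA}$. If $0<E<E_{RA}$, truncate a risk-averse test with error probability at most $e^{-nE}$ at time $\lceil n(1+E/\lambda)\rceil$. By Markov's inequality this adds at most $e^{-nE}$ to the error probability, so $E_{FD}\ge E/(1+E/\lambda)$. Hence $E_{FD}(\P)=\inf_{\lambda>0}E_{RA}(\P,\lambda)$. A finite-letter formula for $E_{RA}$ would therefore give one for $E_{FD}$, contrary to Theorem~\ref{thm:noformula}.

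\end{document}
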